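\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\gh}{\widehat{g}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}

\title{The calibration error of isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well isotonic regression is calibrated on new data when nothing is assumed about the
data distribution. Bounds based on the worst-case number of fitted values give the rate $n^{-1/6}$.
We prove that for binary responses the root-mean-square calibration error is $O(n^{-1/3})$ for every
distribution, with no log factors, and that no method of comparable accuracy does better. The reason
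is that the fit to an i.i.d.\ binary sample has $O(n^{1/3})$ distinct values with high probability,
even if the regression function is neither monotone nor smooth. For bounded real responses the mean
absolute calibration error is still $O(n^{-1/3})$, but the worst-case root-mean-square error is
$n^{-1/4}$, up to a log factor.
\end{abstract}

\section{Introduction}

A prediction is calibrated if, among the cases that receive the prediction $v$, the average response
is $v$. Suppose that a pretrained model produces a real-valued score $S$ for a response
$Y\in[0,1]$, and that we observe i.i.d.\ copies $(S_1,Y_1),\dots,(S_n,Y_n)$ of $(S,Y)$. Isotonic
calibration replaces the score by $\gh(S)$, where
\begin{equation}\label{eq:def}
\gh\in\arg\min\Big\{\sum_{i=1}^n (Y_i-g(S_i))^2 \;:\; g:\R\to[0,1]\text{ nondecreasing}\Big\}.
\end{equation}
The calibration error of a function $g$ is
\[
\CE_p(g)=\Big(\E\big|\E[Y\mid g(S)]-g(S)\big|^p\Big)^{1/p},\qquad p=1,2,
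\]
where $g$ is held fixed and $(S,Y)$ is a new observation. The quantity $\CE_1$ is usually called the
expected calibration error, and $\CE_1\le\CE_2$.

Isotonic calibration was proposed by \citet{ZE} and has become a default method for binary
classifiers \citep{NC}. It also underlies the reliability diagrams of \citet{DGJ}, and it is applied
to real responses in causal inference \citep{vdL} and insurance pricing \citep{WZ}. It has no tuning
parameter, and it is exactly calibrated on the training sample. In this paper we find its worst-case
calibration error out of sample.

\subsection{Calibration and the number of blocks}

Distribution-free calibration is closely tied to binning \citep{GPR}. For histogram binning with $K$
bins of equal counts, \citet{GR} prove that, for every distribution,
\begin{equation}\label{eq:binning}
\CE_p\lesssim\sqrt{K/n}
\end{equation}
up to log factors. Balancing this against the loss of accuracy from binning leads to
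$K\asymp n^{1/3}$ \citep{SSH}. Isotonic regression also averages the responses within bins. However,
it uses the responses to choose both the bins and their number. From now on, a \emph{block} is a
maximal set of observations with a common fitted value, and $K$ is the number of blocks.

Under a correctly specified model, $K$ is well understood. It is of order $\log n$ for i.i.d.\
continuous responses \citep{And}. It is $O(n^{1/3})$ in expectation for a bounded monotone mean with
Gaussian noise \citep{MW}; see \citet{Gro} for the related limit theory. In their study of bias,
\citet{DSBR} prove a local statement, their breakpoint lemma. If Gaussian data have nearly constant
means and variances on a window of $2m$ points, then the fit jumps at the center of the window with
probability $O(\log m/m)$. For calibration itself, \citet{vdL} obtain the rate $n^{-1/3}$ under the
assumption that $s\mapsto\E[Y\mid S=s]$ has bounded total variation.

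All of these results restrict the relation between score and response, which for a black-box score
is unknown. Without restrictions, one can use the fact that the fitted values of binary data are
distinct fractions. This gives
\begin{equation}\label{eq:worst}
K\lesssim n^{2/3},
\end{equation}
an order that goes back to \citet{Jar} and is attained by some binary sequences. \citet{RBRS}
analyze this worst case and its implications for calibration. Putting \eqref{eq:worst} into
\eqref{eq:binning} gives the rate $n^{-1/6}$, and to our knowledge no faster distribution-free rate
has been proved. For real responses even \eqref{eq:worst} fails, since $K=n$ is possible.

\subsection{Contributions}

We prove that, for every distribution with binary $Y$,
\[
\E K\lesssim n^{1/3}\qquad\text{and}\qquad \E\,\CE_2(\gh)^2\lesssim n^{-2/3},
\]
with universal constants, and we give high-probability versions. Both orders are sharp. In fact,
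every method that estimates monotone regression functions at the rate $n^{-1/3}$ has calibration
error $\gtrsim n^{-1/3}$ in the worst case. For $Y\in[0,1]$, the rate $n^{-1/3}$ persists for
$\CE_1$, while the worst-case rate for $\CE_2$ becomes $n^{-1/4}$, up to a log factor.

Our strategy comes from \citet{DSBR}. As in that paper, we control the estimator through a local
bound on its breakpoints, and we rely on the fact that a breakpoint survives when the data are
restricted to a window containing it. Their lemma compares the window with an i.i.d.\ Gaussian
sequence, which is impossible for an arbitrary distribution. Our version uses only the randomness in
the number of observations that fall in a fixed interval. The device of conditioning on all other
data and bounding the chance of a near tie is familiar from the isolation lemma \citep{MVV} and from
smoothed analysis \citep{BV}.

\section{Main results}

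Throughout, $n\ge2$ and the observations are i.i.d. The scores may have ties. The letters $C,c$
denote positive universal constants, which may change from line to line.

Problem \eqref{eq:def} determines $\gh$ only at the observed scores. Unless we say otherwise, our
results hold for every measurable choice of minimizer, including linear interpolation. We call $\gh$
a \emph{step version} if it takes no values other than the $K$ fitted values.

\subsection{An upper bound for binary responses}

\begin{theorem}\label{thm:cal}
For every distribution on $\R\times\{0,1\}$,
\[
\E\,\CE_2(\gh)^2\le Cn^{-2/3}.
\]
Moreover, with probability at least $1-C\exp(-cn^{1/100})$, we have $\CE_1(\gh)\le Cn^{-1/3}$, and
also $\CE_2(\gh)\le Cn^{-1/3}$ if $\gh$ is a step version.
\end{theorem}

The proof rests on a bound for the number of blocks of each size.

\begin{theorem}\label{thm:blocks}
For every distribution on $\R\times\{0,1\}$, with probability at least $1-C\exp(-cn^{1/100})$,
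\begin{equation}\label{eq:blocks}
\#\{\text{blocks with at most $h$ observations}\}\le C\big(\sqrt h+n^{0.33}(\log n)^2\big)
\quad\text{for all }h\ge1,
\end{equation}
and $K\le Cn^{1/3}$. In particular, $\E K\le Cn^{1/3}$.
\end{theorem}

To see where $\sqrt h$ comes from, note that the average of a block with $h$ observations fluctuates
by about $h^{-1/2}$. There is room for only about $\sqrt h$ such values in $[0,1]$ before sampling
noise upsets their order. The sequences that attain \eqref{eq:worst} are therefore unlikely under
every distribution. Since the blocks correspond to the edges of the convex hull of the empirical ROC
curve \citep{FN}, Theorem~\ref{thm:blocks} also bounds the number of these edges.

\subsection{A matching lower bound}

The constant prediction $n^{-1}\sum_iY_i$ has calibration error $O(n^{-1/2})$, so a lower bound for
all methods must require some accuracy. Let $\mathcal P$ be the set of distributions with $S$
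uniform on $[0,1]$, $Y$ binary, and $\eta(s)=\E[Y\mid S=s]$ nondecreasing.

\begin{theorem}\label{thm:lower}
Let $\widetilde g$ be any estimator, not necessarily monotone, such that for some $\kappa\ge1$,
\begin{equation}\label{eq:accurate}
\sup_{P\in\mathcal P}\E\int_0^1|\widetilde g-\eta|\le\kappa n^{-1/3}.
\end{equation}
Then $\sup_{P\in\mathcal P}\E\,\CE_1(\widetilde g)\ge c\,\kappa^{-1/2}n^{-1/3}$.
\end{theorem}

Isotonic regression satisfies \eqref{eq:accurate} with a universal $\kappa$
(Appendix~\ref{app:acc}), so Theorem~\ref{thm:cal} is sharp for both $p=1$ and $p=2$. The bound on
$\E K$ is sharp too. A function with $K$ values has $L_1$ distance at least $1/(4K)$ from
$\eta(s)=s$, so \eqref{eq:accurate} and Jensen's inequality give $\E K\ge cn^{1/3}$ for this $\eta$.

\subsection{Necessity of binary responses for the mean-square rate}

For real responses, the two calibration errors have different rates.

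\begin{theorem}\label{thm:real}
For every distribution on $\R\times[0,1]$,
\[
\E\,\CE_1(\gh)\le Cn^{-1/3}\qquad\text{and}\qquad\E\,\CE_2(\gh)^2\le Cn^{-1/2}\log n.
\]
For every $n\ge C$ there is a distribution on $\R\times[0,1]$ under which
$\E\,\CE_2(\gh)^2\ge cn^{-1/2}$ for every choice of minimizer $\gh$.
\end{theorem}

The slower rate is caused by rare large responses that the sample misses, in regions where the
blocks are very short.

\section{Proofs of main results}

By adjusting the constants, we may assume in the upper bounds that $n$ exceeds a universal constant.

\subsection{Properties of isotonic regression}

\paragraph{Cuts.}
Suppose first that the scores are distinct. For $y\in\R$ and a closed interval $W=[\alpha,\beta]$,
let
\[
X_y(u)=\sum_{S_i\le u}(Y_i-y),\qquad \tau_W(y)=\text{the smallest minimizer of $X_y$ on $W$}.
\]
We call $\tau_W(y)$ a \emph{cut}. It depends only on the observations in $(\alpha,\beta]$. The
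following facts hold.
\begin{itemize}
\item[(P1)] In the isotonic regression of the observations in $(\alpha,\beta]$, each block is fitted
by its average, and the observations with fitted value less than $y$ are exactly those in
$(\alpha,\tau_W(y)]$. The map $\tau_W$ is nondecreasing.
\item[(P2)] If $W'\subseteq W$ and $\tau_W(y)\in W'$, then $\tau_{W'}(y)=\tau_W(y)$.
\end{itemize}
Property (P1) restates the description of the fit as the slope of the greatest convex minorant
\citep[Chapter 1]{BBBB}. Property (P2) is immediate from the definition. It is our form of the
restriction property used by \citet{DSBR}.

\paragraph{Reduction to uniform scores.}
Let $(S',Y')$ be an independent copy of $(S,Y)$ and let $V$ be an independent uniform variable on
$[0,1]$. Taking probabilities over $(S',Y')$ only, put
\[
U=\Pp(S'<S)+\Pp(S'=S,\,Y'>Y)+V\,\Pp(S'=S,\,Y'=Y).
\]
Then $U$ is uniform, and $S=q(U)$ almost surely, where $q$ is the quantile function of $S$. Ordering
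by $U$ arranges each group of tied scores by decreasing response. By (P1), the fit can jump between
two neighboring observations only if the response increases there. So the fit based on $U$ is
constant on tied groups, and it equals the fit based on $S$. Thus $\gh\circ q$ is a minimizer for
the data $(U_i,Y_i)$, with the same blocks and calibration errors as $\gh$.

After rescaling, we may assume in all upper bounds that \emph{$S$ is uniform on $(0,n)$}. The length
$|B|$ of an interval is then its expected number of observations. We write $\tau=\tau_{[0,n]}$.

\paragraph{Decomposing the calibration error.}
Let $y_1<\dots<y_K$ be the fitted values. The \emph{bin} $B_k=\{u\in(0,n):\gh(u)=y_k\}$ is an
interval containing exactly the observations of block $k$. Let $G=(0,n)\setminus\bigcup_kB_k$. This
set is empty for a step version. In general it lies in the $K+1$ intervals without observations that
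are before, between and after the blocks. Define
\[
Z_B(f)=\sum_{S_i\in B}f(Y_i)-n\,\E\big[f(Y)\One{S\in B}\big],\qquad D(B,y)=Z_B(z\mapsto z-y),
\]
and $D_k=D(B_k,y_k)$. The residuals in a block sum to zero, so
$D_k=-n\,\E[(Y-y_k)\One{S\in B_k}]$, where the expectation is over a new observation. In particular
$|D_k|\le|B_k|$. Applying Jensen's inequality on $G$, and reading $0/0$ as $0$, we get
\begin{equation}\label{eq:decomp}
n\,\CE_1(\gh)\le\sum_k|D_k|+\Gamma,\qquad n\,\CE_2(\gh)^2\le\sum_k\frac{D_k^2}{|B_k|}+\Gamma,
\end{equation}
where $\Gamma=n\,\E\big[|Y-\gh(S)|\One{S\in G}\big]\le|G|$.

\paragraph{The Poisson model.}
In the \emph{Poisson model} the sample size is replaced by an independent Poisson$(n)$ variable. The
observations in disjoint subsets of $(0,n)\times[0,1]$ are then independent. For a set $A$ of
responses, define the \emph{mass} of an interval $B$ and its count by
\[
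\nu(B)=n\,\Pp(S\in B,\,Y\in A),\qquad T(B)=\#\{i:S_i\in B,\ Y_i\in A\}.
\]
Note that $\nu(B)\le|B|$. The following standard facts are proved in Appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:sampling}
\textup{(a)} The probability of any event under i.i.d.\ sampling is at most $e\sqrt n$ times its
probability in the Poisson model. For a nonnegative function of the observations in one half of
$(0,n)$, the expectation under i.i.d.\ sampling is at most twice that in the Poisson model.

\textup{(b)} Let $|f|\le1$ vanish outside $A$, and let $w$ be an interval with $\nu(w)\le\mu$. In
both models, with the supremum taken over intervals,
\[
\Pp\Big(\sup_{B\subseteq w}|Z_B(f)|>x\Big)\le C\exp\Big(-\frac{cx^2}{\mu+x}\Big).
\]

\textup{(c)} For such $f$ and any $t\ge1$, in both models, with probability at least $1-Cne^{-ct}$,
\[
|Z_B(f)|\le\tfrac14\big(\sqrt{t\nu(B)}+t\big)\quad\text{for all intervals }B.
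\]
\end{lemma}
\noindent For $f=\mathbf 1_A$, the event in (c) implies
\begin{equation}\label{eq:counts}
\nu(B)/2-t\le T(B)\le2\nu(B)+t\quad\text{for all intervals }B.
\end{equation}

\subsection{A distribution-free breakpoint lemma}

Fix a set $A$ of responses and a number $t\ge10^4$. The letter $L$ always ranges over
$t,2t,4t,\dots$. For a closed interval $W$ and an interval $R$ of levels, let
$\T(W,R)=\{\tau_W(y):y\in R\}$. A \emph{span} is a nonempty interval $(u,u']$ with both endpoints in
$\T(W,R)$. By (P1), its observations form a union of blocks with fitted values in $R$. Define
\begin{align*}
N(W,R)&=1+\text{the largest number of disjoint spans of mass at least }t,\\
Q_L(W,R)&=\text{the largest number of disjoint spans with mass in }[L,2L).
\end{align*}
Define $Q_{L,h}$ like $Q_L$, but using only spans with at most $h$ observations. Clearly
\begin{equation}\label{eq:NQ}
Q_L\le N\le1+\sum_LQ_L\qquad\text{and}\qquad N\le1+\nu(W)/t.
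\end{equation}
Starting at the smallest cut and moving repeatedly to the first cut at mass at least $t$ further on,
we also see that
\begin{equation}\label{eq:cover}
\T(W,R)\text{ is covered by at most $N$ closed intervals of mass less than $t$.}
\end{equation}

\begin{lemma}[Breakpoint lemma]\label{lem:break}
Suppose that $A$ lies entirely above or entirely below $R$, at distance at least $a>0$. In the
Poisson model, conditionally on all observations with responses outside $A$, we have for every $L$
and every $h>0$
\[
\E\,Q_{L,h}(W,R)\le\frac{12}{\sqrt L}\Big(\E\,N(W,R)+\frac{3h|R|}{a}\Big).
\]
\end{lemma}
\noindent The term $\E N$ comes from the discreteness of the data. We will remove it using
\eqref{eq:NQ} and $\sum_L12/\sqrt L\le1/2$.

\begin{proof}
Write $W=[\alpha,\beta]$. Divide $W$ into cells at the first points where $\nu(\alpha,\cdot\,]$
reaches a multiple of $L/2$, and discard an incomplete last cell. Every span of mass at least $L$
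contains a cell. Hence $Q_{L,h}\le\sum_J\mathbf 1_{E_J}$, where $E_J$ is the event that the cell $J$
lies in a span of mass less than $2L$ with at most $h$ observations.

Fix $J=(s,s']$, and consider the cuts of the data on its two sides,
\[
\sigma(y)=\tau_{[\alpha,s]}(y),\qquad\sigma'(y)=\tau_{[s',\beta]}(y).
\]
Let $I_J$ be the set of $y\in R$ for which each of $(\sigma(y),s]$ and $(s',\sigma'(y)]$ has mass at
most $2L$ and at most $h$ observations. Since $\sigma$ and $\sigma'$ are nondecreasing, $I_J$ is an
interval. It depends only on the observations outside $J$.

By (P2), the cut $\tau_W(y)$ either lies in $J$ or equals $\sigma(y)$ or $\sigma'(y)$. So if
$y\in I_J$, then $\tau_W(y)$ is within mass $2L$ of $J$, whatever the observations inside $J$ are.
An interval of mass less than $L$ is within mass $2L$ of at most $12$ cells. Applying this to single
cuts and to the intervals in \eqref{eq:cover} gives, deterministically,
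\begin{equation}\label{eq:overlap}
\sum_J|I_J|\le12|R|,\qquad\sum_J\One{I_J\ne\emptyset}\le12N.
\end{equation}

Now suppose that $E_J$ occurs, with the span $(\tau_W(y'),\tau_W(y'')]$, where $y'<y''$ are in $R$.
By (P2), its endpoints are $\sigma(y')$ and $\sigma'(y'')$. By monotonicity,
$[y',y'']\subseteq I_J$. Let
\[
\Delta(y)=\min_{[s',\beta]}X_y-\min_{[\alpha,s]}X_y=\sum_{\sigma(y)<S_i\le\sigma'(y)}(Y_i-y).
\]
This function is continuous and piecewise affine, and $\Delta(y')\ge0\ge\Delta(y'')$, so it has a
zero in $I_J$. Its slope is minus the number of observations in $(\sigma(y),\sigma'(y)]$, and this
number is at most $3h$ for $y\in I_J$. At the midpoint $y_J$ of $I_J$ we therefore have
\begin{equation}\label{eq:tie}
|\Delta(y_J)|\le\tfrac32h|I_J|\qquad\text{on }E_J.
\end{equation}

Condition on everything except the observations in $J\times A$. Then $I_J$ is fixed. If it is
nonempty, $\Delta(y_J)$ is a constant plus $\xi_1+\dots+\xi_\Pi$, where $\Pi$ is Poisson$(L/2)$ and
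is independent of the i.i.d.\ sequence $(\xi_j)$. The $\xi_j$ are either all at least $a$ or all at
most $-a$. Given $(\xi_j)$, at most $1+3h|I_J|/a$ values of $\Pi$ satisfy \eqref{eq:tie}. The point
probabilities of a Poisson$(\mu)$ variable are at most $(2e\mu)^{-1/2}$, so
\[
\Pp(E_J)\le L^{-1/2}\,\E\big[\One{I_J\ne\emptyset}+3h|I_J|/a\big].
\]
Summing over $J$ and using \eqref{eq:overlap} proves the lemma.
\end{proof}

\subsection{Proof of upper bounds (Theorems~\ref{thm:cal} and~\ref{thm:blocks})}

We work in the Poisson model, with $A=\{1\}$ and $t=n^{1/100}$. An event holds \emph{with
overwhelming probability} (w.o.p.) if it fails with probability at most $n^Ce^{-ct}$. The
intersection of $n^C$ such events again holds w.o.p. The proof has four steps.
\begin{itemize}
\item {\bf Step 1:} Bound the means of $N$ and $Q_L$ on a window.
\item {\bf Step 2:} Split into independent windows to get bounds that hold w.o.p.
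\item {\bf Step 3:} Count the blocks of each size.
\item {\bf Step 4:} Sum the errors of the bins, one size at a time.
\end{itemize}
In Steps 1 and 2 we condition on the observations with $Y_i=0$; the bounds are uniform in these
observations. We also fix $0<r\le1/4$ and consider only intervals $R\subseteq[r,3r]$, so that
Lemma~\ref{lem:break} applies with $a=1/4$.

\subsubsection{Step 1: expected counts}

Let $\nu(W)\le M$ and $\rho=|R|/r$. The event \eqref{eq:counts} fails with probability at most
$n^{-2}$. When it holds, a span of mass less than $2L$ contains at most $5L$ ones. Its average
response is at least $r$, so it has at most $h=5L/r$ observations. Since $Q_L\le n/L$ always,
Lemma~\ref{lem:break} gives
\[
\E Q_L\le\frac{12}{\sqrt L}\E N+C\rho\sqrt L+\frac1L.
\]
We have $Q_L=0$ for $L>M$. Summing over $L\le M$, using \eqref{eq:NQ}, and substituting the result
back, we obtain
\begin{equation}\label{eq:means}
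\E N\le C\big(1+\rho\sqrt M\big),\qquad\E Q_L\le C\big(1+\rho\sqrt L+\rho\sqrt{M/t}\big).
\end{equation}

\subsubsection{Step 2: independent windows}

We show that if $\nu(W)\le\lambda t$ with $1\le\lambda\le n/t$, then w.o.p.
\begin{equation}\label{eq:hp}
N(W,R)\le C\big(\lambda^{1/3}\sqrt t+t^3\lambda^{8/27}\big),\qquad
Q_L(W,R)\le C\big(\sqrt L+\lambda^{1/3}+t^3\lambda^{8/27}\big).
\end{equation}
Put $M=t\lambda^{2/3}$ and $\epsilon=\sqrt{t/M}=\lambda^{-1/3}$. Split $W$ into consecutive closed
intervals $W_1,\dots,W_m$ of mass $M$, except that the last may have less. Then
$m\le2\lambda^{1/3}$. Call a configuration of ones \emph{regular} if
$|T(B)/\nu(B)-1|\le\epsilon/2$ for every interval $B$ of mass at least $M$. By
Lemma~\ref{lem:sampling}(c), the actual configuration is regular w.o.p.

Let $R_j$ be the convex hull of the set of $y\in R$ such that $\tau_W(y)\in W_j$ for at least one
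regular configuration. Given the zeros, these intervals are not random. We claim that
\begin{equation}\label{eq:sumR}
\sum_j|R_j|\le Cr.
\end{equation}
Suppose that one regular configuration, with counts $T$, has a cut $u\in W_j$ at level $y\in R$.
Suppose that another, with counts $T'$, has a cut $u'\in W_{j'}$ at level $y'\in R$, where
$j'\ge j+2$. The interval $B=(u,u']$ has mass at least $M$, so $T(B)$ and $T'(B)$ are positive and
$T'(B)\ge(1-\epsilon)T(B)$. Let $T_0$ be the number of zeros in $B$. The minimizing properties of
$u$ and $u'$ give
\[
y\le\frac{T(B)}{T(B)+T_0},\qquad y'\ge\frac{T'(B)}{T'(B)+T_0}\ge(1-\epsilon)y.
\]
Hence $\sup R_j\le\inf R_{j'}+3r\epsilon$ whenever both intervals are nonempty. Telescoping
separately over even and odd $j$ yields $\sum_j|R_j|\le2|R|+3rm\epsilon$, which proves
\eqref{eq:sumR}.

For a regular configuration, (P2) shows that $\T(W,R)\cap W_j\subseteq\T(W_j,R_j)$. In a family of
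disjoint spans, at most $m-1$ have a division point in their interior. Therefore
\[
N(W,R)\le\sum_jN(W_j,R_j),\qquad Q_L(W,R)\le m+\sum_jQ_L(W_j,R_j).
\]
Each sum has independent terms. By \eqref{eq:means} and \eqref{eq:sumR}, the right-hand sides have
means at most $C\lambda^{1/3}\sqrt t$ and $C(\sqrt L+\lambda^{1/3})$.

For independent $F_j\ge0$ and $b>0$, the inequality $e^x\le1+2x$ on $[0,1]$ gives
\[
\Pp\Big(\sum_j\min(F_j,b)>2\sum_j\E F_j+tb\Big)\le e^{-t}.
\]
Suppose we know a function $b$ such that $N(W,R)\le b(\lambda)$ holds w.o.p.\ for each choice of
$\lambda,W,R$ as above. Applying this to the windows $W_j$, and using $Q_L\le N$, we get w.o.p.
\[
N(W,R)\le C\lambda^{1/3}\sqrt t+t\,b(\lambda^{2/3}),\qquad
Q_L(W,R)\le C(\sqrt L+\lambda^{1/3})+t\,b(\lambda^{2/3}).
\]
By \eqref{eq:NQ} we may start with $b(\lambda)=2\lambda$. One application gives
$b(\lambda)=Ct\lambda^{2/3}$, a second gives $b(\lambda)=Ct^2\lambda^{4/9}$, and a third gives
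\eqref{eq:hp}.

\subsubsection{Step 3: count the blocks}

We prove that \eqref{eq:blocks} holds w.o.p. By the symmetry $(S,Y)\mapsto(n-S,1-Y)$, and since at
most one block has value $0$, it suffices to count blocks with values in $(0,1/2]$. W.o.p.,
\eqref{eq:counts} holds and there are at most $2n$ observations. Each such value is then at least
$1/(2n)$, so it lies in $(r,2r]$ for one of $O(\log n)$ numbers $r\in\{1/4,1/8,\dots\}$. The block
with value $y\in(r,2r]$ occupies the span $(\tau(y),\tau(y+)]$ for $R=[r,3r]$. By the mass of the
block we mean the mass of this span. There are three cases.

\emph{Value below $n^{-1/4}$.} These blocks lie in $(0,\tau(n^{-1/4})]$, which contains at most
$2n^{3/4}$ ones. By \eqref{eq:counts}, this interval is contained in $W_0$, the longest closed
initial segment of $[0,n]$ with mass at most $5n^{3/4}$. By (P2), the left endpoint of each of these
blocks is in one of the sets $\T(W_0,[r,3r])$. By \eqref{eq:hp}, $N(W_0,[r,3r])\le Cn^{0.26}$
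w.o.p. Each interval in \eqref{eq:cover} contains at most $3t$ ones. It therefore contains at most
$3t+1$ cuts, because every span contains a one. This case gives at most $Cn^{0.27}\log n$ blocks.

\emph{Value at least $n^{-1/4}$ and mass below $t$.} Such a block has at most $3t$ ones and at most
$3tn^{1/4}$ observations. Different blocks have different averages, so there are at most
$9t^2n^{1/4}=9n^{0.27}$ of them.

\emph{Mass at least $t$.} By \eqref{eq:hp} with $\lambda=n^{0.99}$, w.o.p.
\[
Q_L([0,n],[r,3r])\le C(\sqrt L+n^{0.33})\quad\text{for all $L\le n$ and all of our values $r$.}
\]
A block with value in $(r,2r]$ and at most $h$ observations has at most $2rh$ ones, so its mass is
at most $4rh+2t$. Summing over $L\le\min(n,4rh+2t)$ bounds the number of these blocks by
$C(\sqrt{rh}+n^{0.33}\log n)$. The sum over $r$ is at most $C(\sqrt h+n^{0.33}(\log n)^2)$.

This proves \eqref{eq:blocks}. At most $2n/h$ blocks have more than $h$ observations, so the choice
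$h=n^{2/3}$ gives $K\le Cn^{1/3}$ w.o.p.

\subsubsection{Step 4: sum over the bins}

We show that w.o.p., simultaneously for all minimizers $\gh$,
\begin{equation}\label{eq:chi}
\sum_kD_k^2/|B_k|\le Cn^{1/3}.
\end{equation}
By \eqref{eq:counts} with $A=\{0,1\}$, w.o.p.\ every interval $B$ has at most $2|B|+t$
observations. So by Step 3, the number of bins of length at most $h$ is at most
\[
k_h=C\big(\sqrt h+n^{0.33}(\log n)^2\big).
\]
Since $|D_k|\le|B_k|$, the bins of length at most $1$ contribute at most $k_1$ to \eqref{eq:chi}.

Let $h\in\{2,4,8,\dots\}$ with $h\le2n$. For $0\le i<n/h$ put $w_i=[ih,(i+2)h]$ and
\[
V_i=\min\Big\{h,\ \sup_{B\subseteq w_i,\ y\in[0,1]}D(B,y)^2/h\Big\}.
\]
Each bin with length in $(h/2,h]$ lies in some $w_i$, and it then contributes at most $2V_i$. Each
$w_i$ contains at most four such bins. So for any $x\ge0$, these bins contribute at most
\begin{equation}\label{eq:thresh}
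2xk_h+8\sum_i(V_i-x)_+.
\end{equation}
Because $D(B,y)$ is affine in $y$, the supremum in $V_i$ may be restricted to $y\in\{0,1\}$.
Lemma~\ref{lem:sampling}(b) and the truncation at $h$ then give $\E e^{V_i/C_0}\le C_0$ for a
universal $C_0$. Hence $\E e^{(V_i-x)_+/C_0}\le1+C_0e^{-x/C_0}$. The $V_i$ with $i$ of a given
parity are independent, so Markov's inequality shows that w.o.p.
\[
\sum_i(V_i-x)_+\le C\big((n/h)e^{-x/C_0}+t\big).
\]
Take $x=C_0\log_+(n/h^{3/2})$. Then \eqref{eq:thresh} is at most
\[
C\Big(\sqrt h\,\log_+(n/h^{3/2})+\min\{\sqrt h,\,n/h\}+n^{0.33}(\log n)^3\Big).
\]
The sum over dyadic $h\le2n$ is at most $Cn^{1/3}$, which proves \eqref{eq:chi}.

\subsubsection{Combining the steps}

W.o.p.\ every interval without observations has length at most $2t$, so $|G|\le2t(K+1)$. By the
Cauchy--Schwarz inequality and \eqref{eq:chi}, $\sum_k|D_k|\le Cn^{2/3}$. Now \eqref{eq:decomp}
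gives $\CE_1(\gh)\le Cn^{-1/3}$, and $\CE_2(\gh)\le Cn^{-1/3}$ if $G$ is empty.
Lemma~\ref{lem:sampling}(a) transfers all of these statements to i.i.d.\ sampling. Since $K\le n$,
this proves Theorem~\ref{thm:blocks} and the second part of Theorem~\ref{thm:cal}.

The left side of \eqref{eq:chi} is always at most $n$, so its mean is at most $Cn^{1/3}$. It remains
to bound $\E|G|$, which we do by the exchangeability argument of \citet{Efr}. Add an independent
observation $(S_{n+1},Y_{n+1})$. Suppose it falls between blocks $k$ and $k+1$, and choose
$y\in(y_k,y_{k+1})$. Before the addition, $X_y$ is minimal exactly on the stretch between these two
blocks. If $Y_{n+1}=0$, the new cut at level $y$ is $S_{n+1}$, so the new observation is the last of
its block in the enlarged sample. If $Y_{n+1}=1$, the cut does not move, so the new observation is
the first of its block. It is also first or last in its block if it falls outside the range of the
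other scores.

If $K'$ is the number of blocks of the enlarged sample, then at most $2K'$ observations are first or
last in a block. By exchangeability and Theorem~\ref{thm:blocks},
\[
\E|G|/n=\Pp(S_{n+1}\in G)\le2\,\E K'/(n+1)\le Cn^{-2/3}.
\]
Together with \eqref{eq:decomp}, this completes the proof of Theorem~\ref{thm:cal}.\qed

\subsection{Proof of lower bound (Theorem~\ref{thm:lower})}

We use the hypercube prior familiar from Assouad's lemma. Let $m=\lceil n^{1/3}\rceil$, and split
$[0,1]$ into equal intervals $I_1,\dots,I_m$. On $I_j$ set
\[
\eta=c_j+b\,\varepsilon_j,\qquad c_j=\frac14+\frac{2j-1}{4m},\qquad b=\frac1{8m},
\]
with independent uniform signs $\varepsilon_j$. Every such $\eta$ is nondecreasing, with values in
$[1/4,3/4]$.

Given the data, the signs are independent. Let $\pi_j$ and $v_j=1-\pi_j^2$ be their posterior means
and variances. Flipping one sign changes the law of the data by a Kullback--Leibler divergence of at
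most $(n/m)(2b)^2\cdot16/3\le1/3$. Now $\E|\pi_j|$ is the total variation distance between the laws
of the data given $\varepsilon_j=1$ and given $\varepsilon_j=-1$. By convexity and Pinsker's
inequality it is at most $1/2$. Hence $\E v_j\ge1/2$.

Condition on the data and on $\widetilde g$. For a new score $S$, let
$p_j(z)=\Pp(S\in I_j\mid\widetilde g(S)=z)$. These weights do not depend on the signs, and
\[
\E[Y\mid\widetilde g(S)=z]=\sum_jp_j(z)(c_j+b\varepsilon_j).
\]
Let $\varepsilon'$ be an independent draw from the posterior. Then $\varepsilon_j-\varepsilon_j'$ is
distributed as $2\delta_j\zeta_j$, where $\delta_j$ is Bernoulli$(v_j/2)$ and $\zeta_j$ is an
independent uniform sign. We apply in turn the triangle inequality, Jensen's inequality in $\delta$,
and Khintchine's inequality:
\begin{align*}
\E_\varepsilon\Big|\sum_jp_j(z)(c_j+b\varepsilon_j)-z\Big|
&\ge\frac b2\,\E\Big|\sum_jp_j(z)(\varepsilon_j-\varepsilon_j')\Big|\\
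&\ge\frac b2\,\E\Big|\sum_jp_j(z)v_j\zeta_j\Big|
\ge cb\Big(\sum_jp_j(z)^2v_j^2\Big)^{1/2}.
\end{align*}
At most $49\kappa$ indices satisfy $|c_j-z|\le12\kappa/m$. Apply the Cauchy--Schwarz inequality to
these indices, and then average over $z$ and over the data. If $j(S)$ is the index of the interval
containing $S$, we obtain
\[
\E\,\CE_1(\widetilde g)\ge\frac{cb}{\sqrt\kappa}\,
\E\Big[v_{j(S)}\One{|c_{j(S)}-\widetilde g(S)|\le12\kappa/m}\Big].
\]
By \eqref{eq:accurate}, $\E|c_{j(S)}-\widetilde g(S)|\le\kappa n^{-1/3}+b\le3\kappa/m$. So the
indicator vanishes with probability at most $1/4$, and the last expectation is at least $1/2-1/4$.
The supremum over $\mathcal P$ is at least the average over the prior, which proves the
theorem.\qed

\subsection{Proof for real responses (Theorem~\ref{thm:real})}

\begin{itemize}
\item {\bf Step 1:} Sort the residuals by size, and apply the breakpoint lemma to each size.
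\item {\bf Step 2:} Bound $\CE_1$.
\item {\bf Step 3:} Bound $\CE_2$.
\item {\bf Step 4:} Construct the distribution for the lower bound.
\end{itemize}
Here $t=C_1\log n$ for a sufficiently large universal $C_1$.

\subsubsection{Step 1: sort the residuals by size}

Consider the dyadic intervals $[ia,(i+1)a)\subseteq[0,2)$, and call two intervals of the same length
neighbors if they are equal or adjacent. A pair $(R,A)$ of length $a\le1/2$ is \emph{admissible} if
$R$ and $A$ are not neighbors but their parents are. This is the usual Whitney decomposition. Each
$(y,z)\in[0,1]^2$ with $y\ne z$ lies in exactly one admissible product $R\times A$, and then
$a<|y-z|<4a$. Each interval has at most three admissible partners, so there are at most $6/a$ pairs
of length $a$.

We keep the pairs with $a\ge1/n$, and define
\[
D_{R,A}(B,y)=Z_B\big(z\mapsto(z-y)\One{z\in A}\big).
\]
Residuals that are not covered by these pairs are smaller than $4/n$. Hence
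\begin{equation}\label{eq:whitney}
|D_k|\le e_k+\sum_{(R,A):\,y_k\in R}|D_{R,A}(B_k,y_k)|,\qquad\text{with }\sum_ke_k\le8.
\end{equation}

Fix a pair, and measure mass with respect to its set $A$. Let $W_1,W_2$ be the two halves of
$[0,n]$. Let $n_R(W_j)$ be the number of observations whose value in the fit on $W_j$ lies in $R$.
With expectations taken in the Poisson model, put
\[
m=m_{R,A}=1+\nu([0,n])+\E\,n_R(W_1)+\E\,n_R(W_2).
\]
The sum of $m_{R,A}$ over the pairs of length $a$ is at most $12n$. By H\"older's inequality and
summation over dyadic $a$,
\begin{equation}\label{eq:summ}
\sum_{(R,A)}a\,m_{R,A}^{\gamma}\le C\sum_aa^{\gamma}n^{\gamma}\le Cn^\gamma
\qquad\text{for }\gamma\in\{1/2,\,2/3\}.
\end{equation}

On $W_j$ we have $Q_L\le Q_{L,h}+n_R(W_j)/h$. Take $h=\sqrt m\,L^{1/4}$. Since $|R|=a$,
Lemma~\ref{lem:break} gives, in the Poisson model,
\[
\E Q_L\le\frac{12}{\sqrt L}\E N+37\sqrt m\,L^{-1/4}.
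\]
Summing over $L$ and using \eqref{eq:NQ} shows that $\E N\le C\sqrt m$, and hence that
$\E Q_L\le C\sqrt m\,L^{-1/4}$. By (P2), each of $N$ and $Q_L$ on $[0,n]$ is at most one plus the
sum of its values on the two halves. So by Lemma~\ref{lem:sampling}(a), under i.i.d.\ sampling and
with $W=[0,n]$,
\begin{equation}\label{eq:realcounts}
\E N\le C\sqrt m,\qquad\E Q_L\le C\sqrt m\,L^{-1/4}\quad\text{for }L\le m.
\end{equation}
No span has mass greater than $m$. From now on we use i.i.d.\ sampling. Write $N_{R,A}$ for the
value of $N$ for a given pair, and put $\Sigma=\sum_{(R,A)}aN_{R,A}$. By \eqref{eq:summ},
$\E\Sigma\le C\sqrt n$.

\subsubsection{Step 2: the mean absolute error}

By Lemma~\ref{lem:sampling}(c), with probability at least $1-1/n$, every pair satisfies
\eqref{eq:counts} and
\begin{equation}\label{eq:Dpair}
|D_{R,A}(B,y)|\le a\big(\sqrt{t\nu(B)}+t\big)\quad\text{for all intervals $B$ and all }y\in R.
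\end{equation}
(The function $D_{R,A}$ is affine in $y$, so it suffices to check the endpoints of $R$.) As
$\CE_p\le1$, we may restrict attention to this event. On it, intervals without observations have
mass at most $2t$.

Fix a pair. A block with $y_k\in R$ occupies the span $(\tau(y_k),\tau(y_k+)]$, and its bin extends
beyond this span only by an interval without observations on the right. Call the block \emph{light}
for this pair if the span has mass less than $t$, and \emph{heavy} otherwise.

The light bins lie within mass $3t$ of $\T([0,n],R)$. So does each $u\in G$ with $\gh(u)\in R$,
because $(\tau(\gh(u)),u]$ contains no observations. By \eqref{eq:cover}, these sets are covered by
$N_{R,A}$ intervals of mass at most $7t$, and each of these has count $T\le15t$. It follows that
\begin{equation}\label{eq:light}
\sum_{(R,A)}\ \sum_{k\text{ light}}|D_{R,A}(B_k,y_k)|\le Ct\Sigma,\qquad\Gamma\le Ct\Sigma+4.
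\end{equation}

Next consider the heavy blocks whose spans have mass in $[L,2L)$, where $L\le m$. There are at most
$Q_L$ of them, and for each the union of span and bin has mass at most $4L$. Choose at most $2m/L$
fixed intervals $w$ of mass at most $8L$ such that every interval of mass at most $4L$ lies in one
of them. Each $w$ contains at most eight of the spans. Let
\[
V_w=\sup_{B\subseteq w,\ y\in R}|D_{R,A}(B,y)|\big/(a\sqrt L).
\]
Lemma~\ref{lem:sampling}(b) gives $\E V_w^4\le C$. By H\"older's inequality, the sum of
$|D_{R,A}(B_k,y_k)|$ over these blocks is at most
\[
a\sqrt L\,\min\Big\{Q_L^{3/4}\Big(8\sum_wV_w^4\Big)^{1/4},\ 8\sum_wV_w\Big\}.
\]
By H\"older's inequality again and \eqref{eq:realcounts}, the expectation of this is at most
\[
Ca\,m^{2/3}\min\big\{(L/m^{2/3})^{1/16},\ (L/m^{2/3})^{-1/2}\big\}.
\]
The sum over $L$ is at most $Ca\,m^{2/3}$. Combining this with \eqref{eq:decomp},
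\eqref{eq:whitney}, \eqref{eq:summ} and \eqref{eq:light}, we obtain
\[
n\,\E\,\CE_1(\gh)\le C\big(n^{2/3}+t\sqrt n\big)\le Cn^{2/3}.
\]

\subsubsection{Step 3: the mean-square error}

Let $a_k$ be the sum of the lengths $a$ of the pairs for which block $k$ is heavy. Then $a_k\le3$
and $\sum_ka_k\le\Sigma$. By \eqref{eq:whitney}, \eqref{eq:Dpair}, \eqref{eq:light} and
$\nu(B)\le|B|$, we can write
\[
|D_k|\le a_k\sqrt{t|B_k|}+\beta_k,\qquad\text{with }\beta_k\ge0,\quad\sum_k\beta_k\le Ct\Sigma+8.
\]
If the first term on the right is the larger one, then $D_k^2/|B_k|\le4ta_k^2\le12ta_k$. Otherwise
$D_k^2/|B_k|\le|D_k|\le2\beta_k$. So \eqref{eq:decomp} gives $n\,\CE_2(\gh)^2\le Ct\Sigma+C$ on the
event of Step 2. The expectation of this bound is at most $C\sqrt n\log n$.

\subsubsection{Step 4: the lower bound}

Let $S$ be uniform on $(0,n)$, let $d=20\sqrt n$, and let $p_j=jd$ for $1\le j\le n/d-1$. Set $Y=1$
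if $S$ lies in one of the \emph{spikes} $[p_j,p_j+1]$, and $Y=S/(2n)$ otherwise. Fix $j$, and
consider the following events.
\begin{itemize}
\item Spike $j$ has no observations, and each of the two unit intervals on either side of it has at
least one. The probability of this tends to $e^{-1}(1-e^{-1})^4>0.05$.
\item For every $1\le k<j$, the $k$ spikes preceding spike $j$ have at most $10k$ observations in
total. This fails with probability at most $\sum_{k\ge1}(e/10)^{10k}<10^{-5}$.
\item Every interval $(p_i+d/4,\,p_i+d/2)$ has at least $d/8$ observations. The probability of this
tends to one.
\end{itemize}
For large $n$, all three occur with probability at least $0.04$, uniformly in $j$. Assume that they
do.

Take an observation at $x\in(p_j-2,p_j+3)$, with response $y=x/(2n)$. All responses to its right are
at least $y$. Suppose that an interval $[u,x]$ meets exactly $k$ earlier spikes. The spikes
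contribute at most $10k$ to the sum of $Y_i-y$ over $[u,x]$. The interval also contains $k$ of the
intervals in the third event, each at distance at least $0.4d$ from $x$. Each of these contributes
at most $-(d/8)(0.4d)/(2n)=-10$, and all other terms are nonpositive. So all averages ending at $x$
are at most $y$, and all averages starting at $x$ are at least $y$. By the min--max formula for
isotonic regression \citep[Chapter 1]{BBBB}, $\gh(x)=x/(2n)$.

Let $x_-$ and $x_+$ be the observations nearest to the spike on its two sides, and let
\[
H_j=\{u:\gh(x_-)\le\gh(u)\le\gh(x_+)\}.
\]
This is a union of level sets of $\gh$, and it contains the spike. It lies within $(p_j-2,p_j+3)$,
because the observations in the two outer unit intervals have fitted values outside
$[\gh(x_-),\gh(x_+)]$. On the spike we have $Y-\gh\ge1/2$, and on the rest of $H_j$ we have
$|Y-\gh|\le5/(2n)$. Thus $n\,\E[(Y-\gh(S))\One{S\in H_j}]\ge1/3$. By the Cauchy--Schwarz inequality,
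$H_j$ contributes at least $(1/3)^2/5$ to $n\,\CE_2(\gh)^2$. The sets $H_j$ are disjoint and there
are at least $c\sqrt n$ spikes, so $\E\,\CE_2(\gh)^2\ge cn^{-1/2}$.\qed

\section{Discussion}

For binary responses, isotonic regression has calibration error $O(n^{-1/3})$ under every
distribution, and this is the best rate available to a method of its accuracy. Sampling noise alone
keeps the number of blocks at order $n^{1/3}$, the order one would choose when tuning histogram
binning. Our constants are large and are not intended for numerical use. We have also not optimized
the exponent $1/100$ in the failure probability, and a factor $\log n$ separates the two mean-square
bounds in Theorem~\ref{thm:real}. It would be interesting to extend the results to partially ordered
scores and to dependent observations.

\begin{thebibliography}{99}
\bibitem[Andersen(1954)]{And} E.~Sparre Andersen. On the fluctuations of sums of random variables
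II. \emph{Mathematica Scandinavica}, 2, 1954.
\bibitem[Barlow et al.(1972)]{BBBB} R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner, and H.~D. Brunk.
\emph{Statistical Inference under Order Restrictions}. Wiley, 1972.
\bibitem[Beier and V\"ocking(2006)]{BV} R.~Beier and B.~V\"ocking. Typical properties of winners and
losers in discrete optimization. \emph{SIAM Journal on Computing}, 35, 2006.
\bibitem[Dai et al.(2020)]{DSBR} R.~Dai, H.~Song, R.~F. Barber, and G.~Raskutti. The bias of
isotonic regression. \emph{Electronic Journal of Statistics}, 14, 2020. arXiv:1908.04462.
\bibitem[Dimitriadis et al.(2021)]{DGJ} T.~Dimitriadis, T.~Gneiting, and A.~I. Jordan. Stable
reliability diagrams for probabilistic classifiers. \emph{PNAS}, 118, 2021.
\bibitem[Efron(1965)]{Efr} B.~Efron. The convex hull of a random set of points. \emph{Biometrika},
52, 1965.
\bibitem[Fawcett and Niculescu-Mizil(2007)]{FN} T.~Fawcett and A.~Niculescu-Mizil. PAV and the ROC
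convex hull. \emph{Machine Learning}, 68, 2007.
\bibitem[Groeneboom(2011)]{Gro} P.~Groeneboom. Vertices of the least concave majorant of Brownian
motion with parabolic drift. \emph{Electronic Journal of Probability}, 16, 2011.
\bibitem[Gupta et al.(2020)]{GPR} C.~Gupta, A.~Podkopaev, and A.~Ramdas. Distribution-free binary
classification: prediction sets, confidence intervals and calibration. In \emph{NeurIPS}, 2020.
\bibitem[Gupta and Ramdas(2021)]{GR} C.~Gupta and A.~Ramdas. Distribution-free calibration
guarantees for histogram binning without sample splitting. In \emph{ICML}, 2021.
\bibitem[Jarn\'ik(1926)]{Jar} V.~Jarn\'ik. \"Uber die Gitterpunkte auf konvexen Kurven.
\emph{Mathematische Zeitschrift}, 24, 1926.
\bibitem[Meyer and Woodroofe(2000)]{MW} M.~Meyer and M.~Woodroofe. On the degrees of freedom in
shape-restricted regression. \emph{Annals of Statistics}, 28, 2000.
\bibitem[Mulmuley et al.(1987)]{MVV} K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani. Matching is as
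easy as matrix inversion. \emph{Combinatorica}, 7, 1987.
\bibitem[Niculescu-Mizil and Caruana(2005)]{NC} A.~Niculescu-Mizil and R.~Caruana. Predicting good
probabilities with supervised learning. In \emph{ICML}, 2005.
\bibitem[Rossellini et al.(2026)]{RBRS} R.~Rossellini, R.~F. Barber, Z.~Ren, and J.~A. Soloff. An
analysis of binary isotonic regression: degrees of freedom and implications for calibration.
arXiv:2607.27301, 2026.
\bibitem[Sun et al.(2023)]{SSH} Z.~Sun, D.~Song, and A.~Hero. Minimum-risk recalibration of
classifiers. In \emph{NeurIPS}, 2023.
\bibitem[van der Laan et al.(2023)]{vdL} L.~van der Laan, E.~Ulloa-P\'erez, M.~Carone, and
A.~Luedtke. Causal isotonic calibration for heterogeneous treatment effects. In \emph{ICML}, 2023.
\bibitem[W\"uthrich and Ziegel(2024)]{WZ} M.~V. W\"uthrich and J.~Ziegel. Isotonic recalibration
under a low signal-to-noise ratio. \emph{Scandinavian Actuarial Journal}, 2024.
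\bibitem[Zadrozny and Elkan(2002)]{ZE} B.~Zadrozny and C.~Elkan. Transforming classifier scores into
accurate multiclass probability estimates. In \emph{KDD}, 2002.
\bibitem[Zhang(2002)]{Zha} C.-H. Zhang. Risk bounds in isotonic regression. \emph{Annals of
Statistics}, 30, 2002.
\end{thebibliography}

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:sampling}}\label{app:sampling}

(a) The i.i.d.\ model is the Poisson model conditioned on having $n$ observations, an event of
probability at least $1/(e\sqrt n)$. Given that one half contains $k$ observations, these
observations have the same law in both models. The ratio of the probabilities of this count is
\[
\frac{\Pp(\mathrm{Poisson}(n/2)=n-k)}{\Pp(\mathrm{Poisson}(n)=n)}\le(en)^{-1/2}\,e\sqrt n<2.
\]

(b) Let $\alpha$ be the left endpoint of $w$. In the Poisson model, $u\mapsto Z_{(\alpha,u]}(f)$ is
a martingale on $w$ with independent increments. Its log moment generating function at $\pm\theta$
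is at most $\mu(e^\theta-1-\theta)$ for $\theta\ge0$. Doob's inequality therefore gives Bernstein's
bound for its maximal absolute value, and the supremum over subintervals is at most twice this
maximum. For i.i.d.\ sampling, split $w$ at $n/2$ and apply (a) to each part.

(c) For each $\mu\in\{t,2t,4t,\dots\}$, up to the first value that is at least $n$, choose at most
$1+n/\mu$ intervals of mass at most $2\mu$ such that every interval of mass at most $\mu$ lies in
one of them. Apply (b) to each of these with $x=\sqrt{t\mu}/8$. There are at most $Cn$ events, each
of probability at most $Ce^{-ct}$. Every interval $B$ is covered at some
$\mu\le\max\{t,2\nu(B)\}$, which gives the claim.\qed

\subsection{Isotonic regression satisfies \eqref{eq:accurate}}\label{app:acc}

\citet{Zha} shows that for independent responses with variances at most $1$ and nondecreasing means
in $[0,1]$, the isotonic fit has expected total squared error at most $Cn^{1/3}$. Order the scores
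and put $e_i=|\gh(S_{(i)})-\eta(S_{(i)})|$. Conditioning on the scores gives
$\E\sum_ie_i^2\le Cn^{1/3}$. By monotonicity, between $S_{(i)}$ and $S_{(i+1)}$ we have
\[
|\gh-\eta|\le e_i+e_{i+1}+\eta(S_{(i+1)})-\eta(S_{(i)}).
\]
Let $\delta_0,\dots,\delta_n$ be the spacings of the scores in $[0,1]$. Then
\[
\int_0^1|\gh-\eta|\le\Big(\sum_i\delta_i^2\Big)^{1/2}\Big(2\Big(\sum_ie_i^2\Big)^{1/2}+3\Big).
\]
Since $\E\sum_i\delta_i^2=2/(n+2)$, the Cauchy--Schwarz inequality bounds the expectation by
$Cn^{-1/3}$.\qed

\end{document}
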